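\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\B{{\mathcal B}}
\def\Cc{{\mathcal C}}
\def\Oo{{\mathcal O}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{lemmadefi}[defi]{Lemma/ Definition}
\newtheorem{bem}[defi]{Remark}
\newtheorem{satz}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{reminder}[defi]{Reminder}

\title[Chevalley--Warning for smooth hypersurfaces]
{The Chevalley--Warning Theorem is Sharp for Smooth Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $k$ be a field with $q$ elements and characteristic $p$.
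  We prove that a form of degree $d\geq\max(q+2p+2,600)$ over $k$, in any number of variables,
  takes the same values over $k$ as some smooth form of degree $d$; this is false for $d\leq q+1$.
  It follows that over every finite field, and in every large degree, the bounds of Chevalley and Warning
  are attained by smooth hypersurfaces: there are Calabi--Yau hypersurfaces without rational points and
  Fano hypersurfaces with exactly one. We also determine, for large $n$, the degrees in which every subset of $\P^n(k)$
  is cut out by a smooth hypersurface, and we show that the least degree of a smooth
  space filling curve in $\P^n$ is $q^{n-1}$ up to a factor depending only on $n$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

The basic existence theorem for solutions of equations over a finite field $k=\F_q$ of characteristic $p$
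dates from 1935:

\begin{thm}\label{thmcw}(Chevalley \cite{chevalley}, Warning \cite{warning})\\
  A form of degree $d$ in $N>d$ variables over $k$ has a non-trivial zero in $k^N$.
  More precisely, it has at least $q^{N-d}$ zeros.
\end{thm}

Neither assertion can be improved, as the \emph{norm form} of $\F_{q^d}/\F_q$ shows.
Heath-Brown \cite{heathbrown} and Leep and Petrik \cite{leep} obtain better bounds when the zeros do not
form a linear subspace.
For a geometer, the norm form is a degenerate example, because over $\bar k$ its zero locus is a union of
$d$ hyperplanes. A \emph{smooth} hypersurface is a Fano variety if $N>d$ and has trivial canonical bundle
if $N=d$. So one would like to know whether \ref{thmcw} is still sharp in the smooth case:
\begin{quote}
  Over a given finite field, are there smooth forms of degree $d$ in $d$ variables without a non-trivial
  zero, and smooth forms in $N>d$ variables with only $q^{N-d}$ zeros?
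\end{quote}

Isolated examples are known. The Fermat form $X_1^{p-1}+\ldots+X_{p-1}^{p-1}$ has no non-trivial zero
over $\F_p$. Swinnerton-Dyer found a smooth cubic surface over $\F_2$ with a single rational point;
for this and for the problem of Fano hypersurfaces with few points see Koll\'ar's lectures \cite{kollar}.
Recently Auel, Engel, Kedlaya and Shaikh \cite{aeks} proved that K3 surfaces without rational
points exist over $\F_q$ exactly for $q\leq11$, a result which they report was also obtained by Brandhorst and
Takada. We are not aware of an earlier construction that gives, over one fixed field, smooth examples in
infinitely many degrees.\\

The standard tool for producing smooth hypersurfaces with prescribed rational points is Poonen's Bertini
theorem \cite{poonen}, extended to complete intersections by Bucur and Kedlaya \cite{bucur}.
It fixes $N$ and lets $d$ tend to infinity, and so it does not reach the range $d\leq N$ of
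\ref{thmcw}.

The same difficulty appears at the opposite extreme, for \emph{space filling} varieties, that is,
those which contain every rational point of $\P^n$. Smooth space filling curves were studied by Katz \cite{katz}
and exist by the work of Gabber \cite{gabber} and Poonen. Examples of small degree are hard to find.
For plane curves see Homma and Kim \cite{homma} and Asgarli and Ghioca \cite{asgarli}.
In $\P^3$, Campbell, Dedvukaj, McCormick, Moon and Morales \cite[Question 3.6]{campbell} ask
for one of degree $(q+1)(q+2)$.\\

In this paper we answer the question above affirmatively for every finite field and all large $d$. In fact
we show that smoothness puts no restriction at all on the values of a form (Theorem \ref{thmsmooth}):
\begin{equation}\label{eqmain}
  \boxed{\begin{array}{c}
    \text{If $d\geq d_0(q):=\max(q+2p+2,\,600)$, then for every $N\geq2$}\\
    \text{and every form $F$ of degree $d$ in $N$ variables over $k$, there is}\\
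    \text{a smooth form $G$ of degree $d$ with $G(x)=F(x)$ for all $x\in k^N$.}
  \end{array}}
\end{equation}
The bound $d_0(q)$ does not depend on $N$, and it cannot be replaced by anything smaller than $q+2$.

We add to $F$ a random form that vanishes on $k^N$. As in \cite{poonen}, we use $p$-th powers to make the
partial derivatives independent of each other. To get estimates that are uniform in $N$, we sort the possible
singular points by the linear subspace which they span. There are many subspaces of small dimension, but
on each of them the equations for a singular point are heavily overdetermined. A point that spans a large
subspace, on the other hand, imposes many conditions even on quadrics.\\

We proceed in five chapters. The first one bounds the Hilbert function of a closed point in terms of its span,
and the second one treats overdetermined systems of random equations. In the third chapter we prove
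\eqref{eqmain} and a version for complete intersections. In the fourth chapter we write down,
by Galois descent, the forms to which these results are applied, and we deduce the sharpness of \ref{thmcw}
(Theorem \ref{thmsharp}) and the statements on prescribed point sets and space filling curves.
For odd $q$, descent also yields an explicit smooth example in degree $q+1$. The last chapter describes
the range of degrees that remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Closed points}

Throughout, $k=\F_q$ has characteristic $p$, $N\geq2$ is an integer, and $S=\bigoplus S_t$ is the graded
ring $k[X_1,\ldots,X_N]$. Dimensions of vector spaces are taken over $k$. For $k$-subspaces $A$ and $B$ of a
field, $AB$ denotes the span of all products.

\begin{defi}\label{defrank}
  Let $P$ be a closed point of $\P^{N-1}_k$ with residue field $E$ and degree $e=[E:k]$.
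  \begin{enumerate}
    \item
      The \emph{span} of $P$ is the linear subspace $L$ defined by all elements of $S_1$ that vanish at $P$.
      The \emph{rank} of $P$ is $\rho:=1+\dim L$. So $P$ is rational iff $\rho=1$.
    \item
      Choose $Y_0\in S_1$ that does not vanish at $P$, and let $A\subseteq E$ be the space of values
      $(Y/Y_0)(P)$ for $Y\in S_1$. It has dimension $\rho$, contains $1$ and generates the field $E$.
      The \emph{Hilbert function} of $P$ is $h_P(t):=\dim A^t$. It does not depend on $Y_0$.
  \end{enumerate}
  On the affine space $\{Y_0\neq0\}$, we write $R_t:=S_t/Y_0^t$ for the space of polynomials of degree
  at most $t$. Then $A^t$ is the image of $R_t$ in $E$.
\end{defi}

\begin{reminder}\label{remkneser}(Hou, Leung and Xiang \cite{hlx})\\
  Let $E/k$ be a finite separable field extension, let $A$ and $B$ be non-zero $k$-subspaces of $E$, and let $H$ be
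  the field $\{x\in E\,|\,xAB\subseteq AB\}$. Then
  \[
    \dim AB\geq\dim A+\dim B-\dim H.
  \]
\end{reminder}

This is the linear analogue of Kneser's addition theorem, and we use it in the way Kneser's theorem
is used to estimate iterated sumsets.

\begin{lemma}\label{lemmahilbert}
  For a closed point $P$ of degree $e$ and rank $\rho$ and for all $t\geq1$, we have
  \[
    \boxed{h_P(t)\geq\min\Bigl(e,\ \frac{t+1}{2}\,\rho\Bigr).}
  \]
\end{lemma}

\begin{proof}
  We have $h_P(1)=\rho$ and $A^t\subseteq A^{t+1}$. So it suffices to show
  $\dim A^{t+1}\geq\dim A^t+\rho/2$ whenever $A^{t+1}\neq E$.
  In that case the field $H:=\{x\in E\,|\,xA^{t+1}\subseteq A^{t+1}\}$ is different from $E$, so it does not
  contain $A$. Hence the $H$-vector space $HA$ contains $H$ strictly, and $\dim HA\geq2\dim H$.
  The product of $A^t$ and $HA$ is $A^{t+1}$, and \ref{remkneser} gives
  \[
    \dim A^{t+1}-\dim A^t\ \geq\ \dim HA-\dim H\ \geq\ \tfrac12\dim HA\ \geq\ \tfrac12\rho.\qedhere
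  \]
\end{proof}

\begin{lemma}\label{lemmajets}
  If $h_P(t)=e$, then $R_{2t+1}\rightarrow\Oo_P/\m_P^2$ is surjective.
\end{lemma}

\begin{proof}
  We can check this over $\bar k$, where $P$ splits into distinct points $P_1,\ldots,P_e$ and the target becomes
  $\prod_i\Oo_{P_i}/\m_{P_i}^2$. By assumption there are $u_i\in R_t\otimes\bar k$ with
  $u_i(P_j)=\delta_{ij}$. The space $u_i^2\cdot(R_1\otimes\bar k)$ maps onto the $i$-th factor and to zero in
  all the others.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Random equations}

All probability spaces in this paper are finite. The following estimate refines the B\'ezout argument of
\cite{poonen}. It gains a factor $\varepsilon$ for \emph{each} equation in excess of the number of unknowns.

\begin{satz}\label{satzrandom}
  Let $\B$ be a set of closed points of $\A^r_k$, and let $f_1,\ldots,f_n$ be random polynomials of degree
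  at most $\Delta$ on $\A^r_k$, where $n>r$. Suppose that $\varepsilon\leq1$ and
  \[
    \Prob\bigl(f_i(P)=0\ \big|\ f_1,\ldots,f_{i-1}\bigr)\leq\varepsilon
  \]
  for all $i$ and all $P\in\B$. Then
  \[
    \boxed{\Prob\bigl(\text{$f_1,\ldots,f_n$ have a common zero in $\B$}\bigr)\leq
    \binom nr(\Delta+1)^r\,\varepsilon^{n-r}.}
  \]
\end{satz}

\begin{proof}
  We can assume $\B\neq\emptyset$. By a \emph{variety} we mean an integral closed $k$-subscheme $V$ of $\A^r_k$
  that contains a point of $\B$, and for each one we fix such a point $P_V$.
  The degree of $V$ is that of its closure in $\P^r_k$.

  We define finite lists $\Cc_0,\ldots,\Cc_n$ of varieties, repetitions being allowed. The list $\Cc_0$ consists of
  $\A^r_k$. To get $\Cc_i$ from $\Cc_{i-1}$, we keep the entries $V$ on which $f_i$ vanishes
  identically, and we replace every other entry $V$ by those irreducible components of $V\cap\{f_i=0\}$ that meet $\B$.
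  These components have codimension one in $V$, and by B\'ezout's theorem their degrees add up to at most
  $\Delta\deg V$. Every common zero of $f_1,\ldots,f_i$ in $\B$ lies on an entry of $\Cc_i$.

  Let $m_{i,s}$ be the expected value of the sum of the degrees of the entries of $\Cc_i$ of codimension $s$,
  with $m_{i,-1}=0$. The list $\Cc_{i-1}$ is determined by $f_1,\ldots,f_{i-1}$, and an entry $V$ can only be kept
  if $f_i(P_V)=0$. Therefore
  \[
    m_{i,s}\leq\varepsilon\,m_{i-1,s}+\Delta\,m_{i-1,s-1},
  \]
  and induction gives $m_{n,s}\leq\binom ns\Delta^s\varepsilon^{n-s}$.
  All degrees are at least $1$, so the probability that $\Cc_n$ is not empty is at most
  \[
    \sum_{s=0}^r\binom ns\Delta^s\varepsilon^{n-s}
    \ \leq\ \sum_{s=0}^r\binom nr\binom rs\Delta^s\varepsilon^{n-s}
    \ =\ \binom nr(\Delta+\varepsilon)^r\varepsilon^{n-r}.\qedhere
  \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

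\section{Smoothing}

\begin{defi}\label{defsing}
  Let $1\leq c\leq N-1$.
  \begin{enumerate}
    \item
      A system of forms $G_1,\ldots,G_c\in S_d$ is \emph{singular} at a closed point $P$ if all $G_l$ vanish at $P$
      and the classes of their dehomogenizations in $\m_P/\m_P^2$ are linearly dependent over the residue field.
      It is \emph{smooth} if there is no such point. As $k$ is perfect, this means that it defines a smooth complete
      intersection of codimension $c$ in $\P^{N-1}_k$.
    \item
      Let $I\subset S$ be the ideal generated by the forms $X_i^qX_j-X_iX_j^q$. Its elements vanish on $k^N$, and by
      $k$-bilinearity it contains $U^qV-UV^q$ for all $U,V\in S_1$.
  \end{enumerate}
\end{defi}

Now fix $F_1,\ldots,F_c\in S_d$ and $a\in\{1,2\}$. We put
\[
  t:=\left\lfloor\frac{d-a(q+1)-1}{p}\right\rfloor,\qquad\mu:=\frac{t+1}{2},
\]
and we assume $t\geq1$. Let $H_1,\ldots,H_c$ be independent and uniformly distributed in $(I^a)_d$, and consider the
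random system $G_l:=F_l+H_l$.

We call a \emph{non-rational} closed point $P$ \emph{small} if $h_P(t)=\deg P$, and \emph{large} otherwise.
By \ref{lemmahilbert}, a large point of rank $\rho$ satisfies $h_P(t)\geq\mu\rho$.

\begin{lemmadefi}\label{ldefchart}
  Let $L$ be a $k$-linear subspace of $\P^{N-1}_k$ of dimension $\rho-1\geq1$. Choose a basis $Y_0,\ldots,Y_{N-1}$ of $S_1$
  with $L=\{Y_\rho=\ldots=Y_{N-1}=0\}$, and put
  \[
    y_i:=Y_i/Y_0,\qquad w:=y_1^q-y_1.
  \]
  Then every closed point with span $L$ lies in $\{Y_0\neq0,\ w\neq0\}$, and the space $(I^a)_d/Y_0^d$ contains
  $w^aR_{pt+1}$.
\end{lemmadefi}

\begin{proof}
  The linear forms $Y_0$ and $Y_1-bY_0$, $b\in k$, do not vanish on $L$, and so they do not vanish at a point with
  span $L$. The second claim holds because $Y_0^{q+1}w=Y_1^qY_0-Y_1Y_0^q$ lies in $I$ and $a(q+1)+pt+1\leq d$.
\end{proof}

\begin{satz}\label{satzsmall}
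  The probability that $G_1,\ldots,G_c$ is singular at some small point is at most $4/9$.
  If $c=1$ and $q\geq3$, it is at most $3/32$.
\end{satz}

\begin{proof}
  Let $P$ be small, of degree $e$ and with residue field $E$, and apply \ref{ldefchart} to its span. Since $w$ is a unit at $P$ and
  $2t+1\leq pt+1$, lemma \ref{lemmajets} shows that $(I^a)_d\rightarrow\Oo_P/\m_P^2$ is surjective. So the images of the $G_l$ in
  $\Oo_P/\m_P^2$ are independent and uniformly distributed. With probability $q^{-ec}$ they all lie in $\m_P/\m_P^2\cong E^{N-1}$. Given
  this, they satisfy a prescribed non-trivial $E$-linear relation with probability $q^{-e(N-1)}$.
  Up to scalars, the number of such relations is $\#\P^{c-1}(E)\leq\theta q^{e(c-1)}$, where we can take $\theta=1$ for $c=1$, and
  $\theta=4/3$ in general because $q^e\geq4$. Hence $P$ is singular with probability at most $\theta q^{-eN}$.

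  There are at most $q^{eN}/(e(q^e-1))$ closed points of degree $e$. The total probability is therefore at most
  \[
    \sum_{e\geq2}\frac{\theta}{e(q^e-1)}\ \leq\ \sum_{e\geq2}\frac{\theta}{2(q^2-1)q^{e-2}}\ =\ \frac{\theta q}{2(q-1)(q^2-1)},
  \]
  which is $\theta/3$ for $q=2$ and at most $3\theta/32$ for $q\geq3$.
\end{proof}

The next proposition is the step in which the dependence on $N$ disappears.

\begin{satz}\label{satzlarge}
  Let $\pi$ be the probability that $G_1,\ldots,G_c$ is singular at some large point.
  \begin{enumerate}
    \item\label{largei}
      If $c=1$ and $q^\mu\geq2(d+q+1)$, then $\pi\leq6/d$.
    \item\label{largeii}
      If $q^{\mu-1}\geq32(d+q+1)^2$, then $\pi\leq1/4$.
  \end{enumerate}
\end{satz}

\begin{proof}
  Fix $L$ of dimension $\rho-1\geq1$ and coordinates as in \ref{ldefchart}, and write $\partial_i:=\partial/\partial y_i$.
  Following \cite{poonen}, we generate the polynomials $g_l:=G_l/Y_0^d$ in the form
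  \[
    g_l=b_l+w^a\Bigl(u_{l,0}^p+\sum_{i=1}^{N-1}y_iu_{l,i}^p\Bigr).
  \]
  Here $b_l$ is uniformly distributed in $(F_l+(I^a)_d)/Y_0^d$, the $u_{l,i}$ are uniformly distributed in $R_t$, and all these are
  independent. This gives the right distribution, because the second summand lies in $(I^a)_d/Y_0^d$ by \ref{ldefchart}.
  For $1\leq i\leq N-1$ put
  \begin{equation}\label{eqderiv}
    f_{l,i}:=w\,\partial_ig_l-a\,g_l\,\partial_iw=\bigl(w\,\partial_ib_l-a\,b_l\,\partial_iw\bigr)+w^{a+1}u_{l,i}^p.
  \end{equation}
  This polynomial has degree at most $d+q-1$.

  Next fix $j\in\{1,\ldots,c\}$. We introduce unknowns $\lambda_l$ for $l\neq j$ and put $\lambda_j:=1$. On the affine space
  \[
    (L\cap\{Y_0\neq0\})\times\A^{c-1}\ \cong\ \A^r,\qquad r:=\rho+c-2,
  \]
  we consider the following $N+c-1$ polynomials of degree at most $d+q$, in this order:
  \begin{equation}\label{eqsystem}
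    \sum_l\lambda_lf_{l,1},\ \ldots,\ \sum_l\lambda_lf_{l,N-1},\quad g_1,\ \ldots,\ g_c.
  \end{equation}
  Let $\B$ be the set of closed points of $\A^r$ that lie over a large point with span $L$.
  If the system $G_1,\ldots,G_c$ is singular at such a point $P$, then $g_l(P)=0$ and $f_{l,i}(P)=w(P)\,\partial_ig_l(P)$ for all $l$ and $i$.
  So for at least one $j$, the polynomials \eqref{eqsystem} have a common zero in $\B$.

  To the $i$-th of the first $N-1$ polynomials we attach the random variable $u:=u_{j,i}$, and to $g_l$ we attach $u:=u_{l,0}$.
  By \eqref{eqderiv}, the variable attached to a polynomial does not occur in the earlier ones.
  Fix all the other random variables, and fix a point of $\B$, lying over $P$. The value of our polynomial at this point is a constant
  plus $u(P)^p$ times a power of $w(P)\neq0$. So it vanishes for at most one value of $u(P)$. Since $u(P)$ is uniformly
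  distributed in a vector space of dimension $h_P(t)\geq\mu\rho$, proposition \ref{satzrandom} applies with
  $\varepsilon=q^{-\mu\rho}$ and $n-r=N-\rho+1$.

  The number of subspaces $L$ of dimension $\rho-1$ is at most
  \[
    q^{\rho(N-\rho)}\prod_{i\geq1}(1-2^{-i})^{-1}<4q^{\rho(N-\rho)}.
  \]
  Summing over $L$ and $j$, we get
  \begin{equation}\label{eqsum}
    \boxed{\pi\leq\sum_{\rho=2}^N4c\binom{N+c-1}{\rho+c-2}(d+q+1)^{\rho+c-2}\,q^{\rho(N-\rho)-\mu\rho(N-\rho+1)}.}
  \end{equation}

  In case (\ref{largei}) we use
  \[
    \binom N{\rho-1}=\prod_{i=1}^{N-\rho+1}\frac{\rho-1+i}{i}\leq\rho^{N-\rho+1}.
  \]
  The hypothesis implies $q^{\mu-1}\geq2$, so the term of index $\rho$ in \eqref{eqsum} is at most
  \[
    \frac{4\rho}{d+q+1}\left(\frac{d+q+1}{q^\mu}\right)^\rho\left(\frac{\rho}{q^{(\mu-1)\rho}}\right)^{N-\rho}
    \ \leq\ \frac4d\cdot\frac{\rho}{2^\rho}.
  \]
  The claim follows from $\sum_{\rho\geq2}\rho2^{-\rho}=3/2$.

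  In case (\ref{largeii}) we use $c\leq N$ and $\rho(N-\rho+1)\geq N$. The binomial coefficient in \eqref{eqsum} is at most $4^N$, the exponent of
  $d+q+1$ is at most $2N$, and the exponent of $q$ is at most $-(\mu-1)N$. Hence
  \[
    \pi\ \leq\ 4N^2\left(\frac{4(d+q+1)^2}{q^{\mu-1}}\right)^N\ \leq\ \frac{4N^2}{8^N}\ \leq\ \frac14.\qedhere
  \]
\end{proof}

\begin{thm}\label{thmci}
  Let $d\geq41q$ and $1\leq c\leq N-1$. If the system $F_1,\ldots,F_c\in S_d$ is not singular at any \emph{rational} point, then there is a
  smooth system $G_1,\ldots,G_c\in S_d$ with $G_l-F_l\in I^2$ for all $l$.
\end{thm}

\begin{proof}
  Take $a=2$. Elements of $I^2$ vanish to order two at all rational points, so no rational point is singular for the $G_l$.
  We have $t\geq37$, and $d\leq2(q+1)+p(t+1)$ implies $d+q+1\leq(t+6)q$. The inequality $2^{(t-5)/2}\geq32(t+6)^2$
  holds for $t=37$, where it reads $65536\geq59168$, and hence for all larger $t$. So
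  \[
    q^{\mu-1}=q^2q^{(t-5)/2}\geq32(d+q+1)^2.
  \]
  By \ref{satzsmall} and \ref{satzlarge}(\ref{largeii}), the random system is smooth with probability at least $1-\frac49-\frac14>0$.
\end{proof}

For a single form we can dispense with the hypothesis on rational points.

\begin{lemma}\label{lemmarational}
  Let $d\geq q+5$ and $F\in S_d$, and let $H$ be uniformly distributed in $I_d$. The probability that $F+H$ is not singular at any
  rational point is positive, and for $q\geq3$ it is greater than $0.14$.
\end{lemma}

\begin{proof}
  We first claim that $I_d\rightarrow\bigoplus_{P\in T}\m_P/\m_P^2$ is surjective for every set $T$ of at most five rational points.
  Given $P\in T$, choose coordinates with $P=(1:0:\ldots:0)$. The forms $X_1^qX_i-X_1X_i^q$, $i\geq2$, give a basis of $\m_P/\m_P^2$ and vanish on $T$.
  Multiply them by a product of $d-q-1\geq4$ linear forms that vanishes on $T\setminus\{P\}$ but not at $P$. The results still give a
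  basis at $P$, and they vanish to order two on $T\setminus\{P\}$. This proves the claim.

  Let $M$ be the number of zeros of $F$ in $\P^{N-1}(k)$; no other rational point can be singular for $F+H$. By the claim, each of these $M$ points is
  singular with probability $v:=q^{1-N}$, and any five of these events are independent. By the Bonferroni inequalities, the probability
  that none of them occurs is at least
  \[
    \sum_{i=0}^5(-1)^i\binom Miv^i\ \geq\ (1-v)^M-\binom M6v^6.
  \]
  We have $Mv<q/(q-1)$, and $(1-v)^{1/v}$ is a decreasing function of $v$. For $q\geq3$ the right hand side is therefore at least
  $(2/3)^{9/2}-(3/2)^6/720>0.14$. For $q=2$ and $N\geq3$ it is at least $(3/4)^8-2^6/720>0$.
  For $q=N=2$ it is positive because $M\leq3$.
\end{proof}

\begin{thm}\label{thmsmooth}
  Let $d\geq d_0(q)=\max(q+2p+2,600)$ and $N\geq2$. Then for every $F\in S_d$ there is a smooth form $G\in S_d$ with $G-F\in I$.
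  In particular, $G(x)=F(x)$ for all $x\in k^N$.
\end{thm}

\begin{proof}
  If $q=2$, we first remove the rational singular points by \ref{lemmarational} and then apply \ref{thmci}.

  Let $q\geq3$, and take $a=c=1$. Then $t\geq2$ and $d\leq q+1+p(t+1)$, so that
  \[
    d\leq(t+2)q+1\qquad\text{and}\qquad d+q+1\leq(t+4)q.
  \]
  We claim that $q^\mu\geq2(d+q+1)$. Otherwise we would have $q^{t-1}<4(t+4)^2$. For $t=2$ this gives $q<144$ and $d\leq573$. For
  $3\leq t\leq10$ it gives $q<28$ and $d\leq325$. For $t\geq11$ it is impossible. As $d\geq600$, the claim follows.

  By \ref{lemmarational}, \ref{satzsmall} and \ref{satzlarge}(\ref{largei}), the random form $G$ is smooth with probability greater than
  $0.14-\frac3{32}-\frac6{600}>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Twisted forms and their rational points}

The forms we need become very simple over an extension of $k$, in coordinates that are permuted cyclically by Frobenius.
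For norm forms this description is classical. For trace forms we use it as in Br\"unjes \cite[\S3]{bruenjes}, where it
produces the forms of the Fermat equation.

\begin{lemmadefi}\label{ldefdescent}
  Let $n\geq2$, let $\omega_1,\ldots,\omega_n$ be a $k$-basis of $E:=\F_{q^n}$, and write $\Nm$ and $\Tr$ for the norm and the trace of $E/k$.
  Since the matrix $(\omega_i^{q^j})$ is invertible, the linear forms
  \[
    Z_j:=\omega_1^{q^j}X_1+\ldots+\omega_n^{q^j}X_n\qquad(j\in\Z/n\Z)
  \]
  are coordinates over $E$. The Frobenius $\varphi$ of $E/k$, acting on coefficients, maps $Z_j$ to $Z_{j+1}$, and a polynomial over $E$
  is defined over $k$ iff it is fixed by $\varphi$. For $x\in k^n$ and $z:=\sum x_i\omega_i$ we have $Z_j(x)=z^{q^j}$.

  In particular, the \emph{norm form} $\Pi_n:=\prod_jZ_j$ is defined over $k$, and $\Pi_n(x)=\Nm(z)$ vanishes only for $x=0$.
  Setting variables equal to zero, we get a form of degree $n$ without non-trivial zeros in any number $N\leq n$ of variables.
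\end{lemmadefi}

In the lowest degree in which $I$ is non-zero, the norm form can be smoothed explicitly.

\begin{satz}\label{satzexplicit}
  Let $q$ be odd and $n=q+1=2m$. There is $\gamma\in E^\times$ with $\gamma^{q^m}=-\gamma$ and $\Nm(\gamma)\neq1$, and for such a $\gamma$
  \[
    \boxed{G:=\prod_{j\in\Z/n\Z}Z_j+\sum_{j\in\Z/n\Z}\gamma^{q^j}Z_j^qZ_{j+m+1}}
  \]
  is a smooth form over $k$ of degree $q+1$ in $q+1$ variables without non-trivial zeros.
\end{satz}

\begin{proof}
  The quadratic extension $E/\F_{q^m}$ contains an element $\gamma\neq0$ with $\gamma^{q^m}=-\gamma$. Multiplying it by elements of $\F_{q^m}^\times$,
  we can multiply $\Nm(\gamma)$ by any non-zero square of $k$. So we can achieve $\Nm(\gamma)\neq1$ if $q\geq5$. If $q=3$, then $\gamma^8=-1$ and
  $\Nm(\gamma)=\gamma^{40}=-1$.

  The form $G$ is fixed by $\varphi$. For $x\in k^n$ we have
  \[
    G(x)=\Nm(z)+\Tr\bigl(\gamma\,(z^{1+q^m})^q\bigr)=\Nm(z),
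  \]
  because $z^{1+q^m}$ lies in $\F_{q^m}$ and the trace of $\gamma$ to that field is zero.

  At a singular point over $\bar k$, the derivative with respect to $Z_{j+m+1}$ gives
  \[
    \gamma^{q^j}Z_j^q=-\prod_{l\neq j+m+1}Z_l\qquad\text{for all $j$}.
  \]
  If one coordinate vanishes, these equations force $n-1\geq2$ coordinates to vanish, and then all of them. If no coordinate vanishes, we
  multiply the $n$ equations and get $\Nm(\gamma)\,\Pi_n^q=(-1)^n\Pi_n^{n-1}=\Pi_n^q$, which contradicts $\Nm(\gamma)\neq1$.
\end{proof}

\begin{lemma}\label{lemmaframe}
  For $d\geq q+2N-1$ there are forms $F_1,\ldots,F_{N-1}\in S_d$ that vanish on $k^N$ and whose differentials are linearly independent
  at every $x\in k^N\setminus\{0\}$.
\end{lemma}

\begin{proof}
  Take $n=N$ in \ref{ldefdescent}. For $\gamma\in E$ with $\Tr(\gamma)=0$, the differential form
  \[
    \eta_\gamma:=\Pi_N\sum_j\gamma^{q^j}\,\frac{dZ_j}{Z_j}
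  \]
  is fixed by $\varphi$, so $\eta_\gamma=\sum_iA_i\,dX_i$ with $A_i\in S_{N-1}$. We have $\sum_iA_iX_i=\Tr(\gamma)\Pi_N=0$, and differentiating this gives
  $\sum_iX_i\,dA_i=-\eta_\gamma$. Hence the form $H_\gamma:=\sum_iA_iX_i^q$ of degree $q+N-1$ satisfies
  \[
    H_\gamma(x)=0\qquad\text{and}\qquad dH_\gamma(x)=-\eta_\gamma(x)\qquad\text{for all $x\in k^N$}.
  \]
  If $x\neq0$, no $Z_j$ vanishes at $x$, so the $k$-linear map $\gamma\mapsto\eta_\gamma(x)$ is injective. Now let $\gamma$ run through a basis of the
  kernel of $\Tr$, and multiply the $H_\gamma$ by a form of degree $d-q-N+1\geq N$ without non-trivial zeros.
\end{proof}

We can now answer the question from the introduction.

\begin{thm}\label{thmsharp}
  Let $k=\F_q$ be any finite field, $d\geq d_0(q)$ and $N\geq2$. Then there is a smooth form $G$ of degree $d$ in $N$ variables over $k$ with
  \[
    \boxed{\#\{x\in k^N\,|\,G(x)=0\}=q^{\max(N-d,\,0)}.}
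  \]
  In particular, there are
  \begin{enumerate}
    \item
      a smooth Calabi--Yau hypersurface of degree $d$ in $\P^{d-1}_k$ without rational points, and
    \item
      a smooth Fano hypersurface of degree $d$ in $\P^d_k$ with exactly one rational point.
  \end{enumerate}
  For odd $q$, the first of these also exists for $d=q+1$. For $d\geq41q$ and every $c\geq1$, there is a smooth complete intersection of
  $c$ hypersurfaces of degree $d$ in $\P^{cd-1}_k$ without rational points.
\end{thm}

\begin{proof}
  By \ref{ldefdescent} there is a form $F$ of degree $d$ in the first $\min(d,N)$ variables without non-trivial zeros. We regard it as a form in $N$ variables and
  apply \ref{thmsmooth}. The case $d=q+1$ is \ref{satzexplicit}. For the last statement we apply \ref{thmci} to $c$ copies of $\Pi_d$ in disjoint sets of
  variables. This system has no rational zero in $\P^{cd-1}_k$, and hence no rational singular point.
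\end{proof}

\begin{cor}\label{corsubsets}
  Let $n\geq4$ and $n(q-1)\geq600$. For $d\geq1$, the following are equivalent:
  \begin{enumerate}
    \item
      Every subset of $\P^n(k)$ is the set of rational points of a smooth hypersurface of degree $d$.
    \item
      $d>n(q-1)$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Let $d>n(q-1)$. Then $d\geq d_0(q)$: for $q\geq5$ we have $4q-3\geq q+2p+2$, and for $q\leq4$ we have $d_0(q)=600$.
  Given a rational point $P$, choose coordinates $Y_0,\ldots,Y_n$ with $P=(1:0:\ldots:0)$. The form
  \[
    Y_0^{d-n(q-1)}\prod_{i=1}^n\bigl(Y_0^{q-1}-Y_i^{q-1}\bigr)
  \]
  vanishes at all rational points except $P$. We add these forms for all $P$ outside the given subset and apply \ref{thmsmooth} to the sum.

  Conversely, suppose that a form $G$ of degree $d\leq n(q-1)$ vanishes at all rational points except $(1:0:\ldots:0)$. The polynomial
  $G(1,y)-G(0,y)$ has degree less than $n(q-1)$, so the sum of its values over $y\in k^n$ is zero. But this sum is $G(1,0,\ldots,0)\neq0$.
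\end{proof}

\begin{cor}\label{corfilling}
  Let $n\geq2$.
  \begin{enumerate}
    \item
      For every $d\geq d_0(q)$, there is a smooth hypersurface of degree $d$ in $\P^n_k$ that contains $\P^n(k)$.
    \item
      The least degree $\delta(n,q)$ of a smooth, geometrically connected curve in $\P^n_k$ that contains $\P^n(k)$ satisfies
      \[
        \boxed{q^{n-1}\ \leq\ \delta(n,q)\ \leq\ \max(41q,\ q+2n+1)^{n-1}.}
      \]
  \end{enumerate}
\end{cor}

\begin{proof}
  The first part is the case $F=0$ of \ref{thmsmooth}. For the second part put $N:=n+1$ and $d:=\max(41q,q+2n+1)$, and apply \ref{thmci} to $n-1$ of the
  forms from \ref{lemmaframe}. The result is a smooth curve of degree $d^{n-1}$ through all rational points, and it is geometrically connected because it is
  a complete intersection. On the other hand, a curve of degree $\delta$ has at most $\delta(q+1)$ rational points \cite[Proposition 12.1]{ghorpade}, and
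  $\#\P^n(k)\geq q^{n-1}(q+1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Remarks and open problems}

Some lower bound on the degree is necessary in \ref{thmsmooth}, and ours is close to the best possible one.

\begin{satz}\label{satzoptimal}
  If $d\leq q+1$ and $N\geq3$ is odd, no smooth form of degree $d$ vanishes on $k^N$.
\end{satz}

\begin{proof}
  Every form that vanishes on $k^N$ lies in $I$ \cite{mercier}. So it is zero if $d\leq q$, and for $d=q+1$ it equals $\sum a_{ij}X_i^qX_j$ with an
  alternating matrix $(a_{ij})$ over $k$. As $N$ is odd, this matrix has a non-zero vector in its kernel, and that vector is a singular point.
\end{proof}

For large $q$, the bound in \ref{thmsmooth} is therefore optimal up to the additive term $2p$. In characteristic two, for example, only the four degrees
$q+2,\ldots,q+5$ are left undecided. We do not know whether the theorem holds for all $d\geq q+2$. The term $2p$ is the degree of the $p$-th power
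of a quadric in the proof of \ref{satzlarge}, so removing it will need another idea. We have not tried to optimize the constants $600$ and $41$, and
\ref{corfilling} gives the order of magnitude asked for in \cite[Question 3.6]{campbell} but not the exact degree.\\

Theorem \ref{thmsharp} also needs $d$ to be large in terms of $q$. If a smooth hypersurface of dimension $n\geq1$ and degree $n+2$ has no rational point, then
Deligne's estimate \cite[Th\'eor\`eme 8.1]{deligne} gives $q^n<(n+1)^{n+1}q^{n/2}$, that is,
\[
  q<(n+1)^{2+2/n}.
\]
Together with \ref{thmsharp}, this shows that for large $q$ the least dimension of a smooth Calabi--Yau hypersurface over $\F_q$ without rational points lies between
$(1-o(1))\sqrt q$ and $q+4$. A form of degree at most $q$ is determined by its values, so in these degrees nothing can be gained by smoothing.
We do not know which of the two bounds is closer to the truth.

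%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
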